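\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\def\RR{\mathbb{R}}
\def\cC{{\cal C}} \def\cR{{\cal R}} \def\cU{{\cal U}} \def\cN{{\cal N}}
\def\cL{{\cal L}} \def\cO{{\cal O}} \def\cG{{\cal G}} \def\cY{{\cal Y}}
\def\trK{{\rm tr}\,K} \def\dv{{\rm div}\,} \def\Hess{{\rm Hess}\,}

\begin{document}
\title{Observables in closed universes: topology supplies the clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Observables built from a scalar coordinatization are defined near one Cauchy surface and need not extend along a whole gauge orbit. For general spacetimes no complete Borel family of observables exists at all. We prove that this obstruction is absent in vacuum gravity on every closed orientable three-manifold that carries no metric of positive scalar curvature, for any cosmological constant, and on every closed orientable three-manifold when the cosmological constant is negative. The entire constraint surface then has a Borel gauge fixing and a countable complete family of semicontinuous observables. Away from the flat static and flat de Sitter universes, a local gauge fixing has a bounded number of Gribov copies, and summing over them makes its observables global. No symmetry, genericity or constant mean curvature slice is assumed. The proof rests on a singularity theorem in which topology replaces any hypothesis on the expansion. The three-torus shows that ``semicontinuous'' cannot be replaced by ``continuous''.
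\end{abstract}

\section{Introduction}

A doubt hangs over the usual construction of observables in canonical gravity. One demands that certain scalars take prescribed values and declares the fields in this gauge to be observable. But the universe may pass through the same values again, perhaps infinitely often, and then the prescription defines no function on the space of solutions. The construction of Pons, Salisbury and Sundermeyer \cite{PSS,PSS09}, like those of \cite{Dittrich,Thiemann}, is formal and local, and its authors leave global questions aside. These have turned out to be serious. Chaos can destroy continuous observables in constrained systems \cite{DHKN}, and Panagiotopoulos, Sparling and Christodoulou \cite{PSC} proved that no countable family of Borel observables distinguishes all vacuum metrics on $\RR^4$.

Can the construction be made global for closed universes? We shall prove that it can, for every orientable spatial topology other than the connected sums of spherical space forms and copies of $S^2\times S^1$, and for those too when the cosmological constant is negative. Earlier positive results restrict the solutions. They assume a Cauchy surface of constant mean curvature \cite{IM}, or a generic metric \cite{Khavkine}, or a symmetry \cite{NS}. There are closed vacuum universes with no slice of constant mean curvature \cite{CIP}, and the existence of complete observables in the compact case is recorded as open in \cite{Broukal}. Here nothing is assumed about the solution, and the cosmological constant may be positive.

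Section 2 fixes the setting. In section 3 we describe the two global difficulties and state the result. Section 4 shows that a topologically essential part of the universe has a finite age or a finite future, and section 5 deduces that a universe cannot keep returning to the same state. The observables are constructed in section 6. Section 7 contains an example and section 8 the conclusions.

\section{Gauge orbits of a closed universe}

Let $\Sigma$ be a closed, connected, orientable three-manifold. Let $\cC$ be the set of smooth solutions $D=(h,K)$ on $\Sigma$ of the vacuum constraints with cosmological constant $\Lambda$. With the $C^\infty$ topology it is a Polish space. Our sign is such that $\trK>0$ means expansion.

By a {\sl spacetime} we mean the time-oriented maximal globally hyperbolic development $(M,g)$ of a point of $\cC$ \cite{CBG}. A {\sl slice} is a spacelike embedding $\iota:\Sigma\to M$. Its image is automatically a Cauchy surface \cite{BILY}, and it induces data $D_\iota\in\cC$. We write $D\sim D'$ when $D$ and $D'$ are induced on slices of the same spacetime. The equivalence classes are the gauge orbits, and an {\sl observable} is a function on $\cC$ that is constant on them.

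Let $\Psi_\iota(t,x)$ be the normal exponential map of a slice. Given a $C^\infty$ neighbourhood $\cN$ of the map $x\mapsto(0,x)$ from $\Sigma$ to $\RR\times\Sigma$, we call $\iota'$ an {\sl $\cN$-deformation} of $\iota$ if $\iota'=\Psi_\iota\circ e$ with $e\in\cN$. These are the small gauge transformations. We use three groups of standard facts.

\begin{itemize}
\item {\sl Cauchy stability} \cite{Ringstrom}. Given $D$, there is $\epsilon>0$ such that $\Psi_\iota$ embeds the slab $[-2\epsilon,2\epsilon]\times\Sigma$ whenever $D_\iota$ is near $D$, and $g_\iota:=\Psi_\iota^*g$ depends continuously on $D_\iota$. Moreover, if $D\sim D'$ and $D_n\to D$, there are $D_n'\sim D_n$ with $D_n'\to D'$.

\item {\sl Focusing} \cite{BEE}. The Lorentzian distance $d$ is continuous, and the distance from a point or a slice, when positive, is realized by a geodesic. The expansion of a hypersurface-orthogonal congruence of unit timelike geodesics obeys
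\beq
\dot\vartheta\le-\tfrac13\vartheta^2+\Lambda\,.
\label{ray}
\eeq
If $\Lambda<0$, no causal curve is longer than $\pi\sqrt{3/|\Lambda|}$.

\item {\sl Topology.} Let $a(\Sigma)$ be the number of aspherical factors in the prime decomposition of $\Sigma$. It is additive when $\Sigma$ is cut along disjoint spheres and the pieces are capped with balls \cite{Milnor}. If $a(\Sigma)\ge1$, every metric on $\Sigma$ with non-negative scalar curvature is flat \cite{GL}. If $a(\Sigma)=0$, then $\Sigma$ is a connected sum of spherical space forms and copies of $S^2\times S^1$, and admits positive scalar curvature \cite{Perelman}.
\end{itemize}

A {\sl core} is a compact connected domain in $\Sigma$, bounded by spheres or without boundary, which has an aspherical factor once it is capped. By additivity, $\Sigma$ contains at most $a(\Sigma)$ disjoint cores.

When $\Lambda\ge0$ and $\Sigma$ admits a flat metric $h_0$, there are the {\sl exceptional} solutions
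\beq
g=-dt^2+e^{2\kappa t}h_0\,,\qquad 3\kappa^2=\Lambda\,,\qquad t\in\RR\,.
\label{exc}
\eeq
They are maximal, since the geodesics normal to $t=0$ are complete and every event of a development lies on one of them. We denote by $\cR\subset\cC$ the set of data on their slices. In all other cases $\cR$ is empty.

\section{Local versus global observables}

\subsection{The issue of {\sl Gribov copies}}

A {\sl local gauge fixing} at $D$ is a continuous map $r$ from a neighbourhood $\cU_0$ of $D$ to $\cC$, with $r(D')\sim D'$, which is invariant under small gauge transformations. That is, for some $\cN$, we have $r(D_\iota)=r(D_{\iota'})$ whenever both data lie in $\cU_0$ and $\iota'$ is an $\cN$-deformation of $\iota$.

This is what a scalar coordinatization provides. Suppose, in the spirit of \cite{BK}, that a finite list $w$ of curvature scalars embeds the slab of $D$ in a Euclidean space. For nearby data, compose $w$ with the nearest-point projection onto that embedded slab. This gives scalars $X$ with values in $\RR\times\Sigma$, and $r$ assigns the data on the slice $X=(0,x)$. The invariants of \cite{PSS}, at intrinsic time zero, are the functions $F\circ r$.

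Nothing here prevents an orbit from leaving $\cU_0$ and coming back with another value of $r$. For an open set $\cU\subset\cU_0$ and any $E\in\cC$, the {\sl Gribov copies} of $E$ form the set
\beq
\cG(E)=\{\,r(D')\,:\,D'\in\cU,\ D'\sim E\,\}\,.
\eeq
If these sets are finite, every continuous $F:\cC\to\RR$ gives a true observable
\beq
\cO_F(E)=\sum_{D'\in\cG(E)}F(D')\,.
\label{sum}
\eeq

\subsection{The issue of {\sl completeness}}

A family of observables is {\sl complete} if it distinguishes any two orbits. Curvature scalars fail as coordinates at symmetric solutions, so they cannot be the whole answer. Worse, distinct orbits might accumulate on each other, which is the mechanism behind the negative theorem of \cite{PSC}.

\subsection{Addressing both issues}

\noindent{\bf Theorem 1.} {\it Suppose that $a(\Sigma)\ge1$ or that $\Lambda<0$.
\begin{itemize}
\item[(i)] There are upper semicontinuous observables $\cO_n:\cC\to[0,1]$, $n=1,2,\dots$, such that $D\sim D'$ if and only if $\cO_n(D)=\cO_n(D')$ for all $n$.
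\item[(ii)] There is a global gauge fixing: a Borel map $S:\cC\to\cC$, constant on orbits, with $S(D)\sim D$.
\item[(iii)] For any local gauge fixing at a point $D\notin\cR$ there is a neighbourhood $\cU$ of $D$ for which the number of elements of $\cG(E)$ is bounded independently of $E\in\cC$. The observables (\ref{sum}) are then defined on all of $\cC$, are continuous on a common open, dense, gauge-invariant set, and distinguish each orbit that meets $\cU$ from every other orbit.
\end{itemize}}

The next three sections contain the proof.

\section{Topology and the age of the universe}

The {\sl age} of an event is the supremum of the lengths of the future-directed causal curves that end there. Throughout this section $\Lambda\ge0$ and $a(\Sigma)\ge1$, and we put $c_0=\sqrt{3\Lambda}$.

\vspace{3mm}
\noindent{\bf Theorem 2.} {\it Let $D\notin\cR$. Possibly after reversing the time orientation, there are a core $\Omega$, a number $T$ and a neighbourhood $\cU$ of $D$ such that, for every slice $\iota$ with $D_\iota\in\cU$, all events of $\iota(\Omega)$ have age at most $T$.}
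\vspace{3mm}

The exceptions are necessary, since the comoving geodesics of (\ref{exc}) are complete. That such topologies constrain the expansion is a familiar theme \cite{AG,KS,Glockle}; the incompleteness theorems of \cite{AG} assume a de Sitter-like conformal infinity. For $\Lambda=0$, the existence of some incomplete timelike geodesic follows from the recent proof of Bartnik's splitting conjecture \cite{MOT}. We need in addition to know where the bound holds, and that it is stable.

Our tool is Jang's equation, with the regularization of Schoen and Yau \cite{SY}. Its blow-up is studied in \cite{Eichmair,Zhao} and is applied to topology in \cite{ADGP}. Its comparison with the Lorentzian distance appears in \cite{Akdemir} and, in terms of the product $M\times\RR$, in \cite{MOT}. What we add is a term that carries $\Lambda$, the sharp identity (\ref{id}) for it, and the location of the core.

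\subsection{Barriers}
\label{barriers}

Give $\Sigma\times\RR$ the metric $h+dz^2$ and extend $K$ by $K(\partial_z,\cdot)=0$. Let $G$ be the smooth boundary of a closed region, with {\sl inward} unit normal $\nu$ and mean curvature $H={\rm div}_G\,\nu$. Let $\chi$ be the sum of its second fundamental form and $K|_G$, and put
\beq
\theta={\rm tr}\,\chi=H+{\rm tr}_GK\,,\qquad p=-\nu\cdot\partial_z\,.
\eeq
For the region $z\le f(x)$ we have $p=1/W$, where $W=\sqrt{1+|df|^2}$, and
\beq
\chi=p\,\Hess f+K\,,\qquad \theta[f]={\rm tr}_{h+df^2}\,\chi\,.
\label{jang}
\eeq
If one region lies inside another and their boundaries touch, the inner one has the smaller or equal $\theta$ at the point of contact.

Let $w$ be a spacetime function with unit timelike gradient, increasing to the future. Its gradient lines have expansion $\vartheta=-\Box w$. On a slice its normal derivative is $W$, computed from the restriction of $w$, so its spacetime Hessian restricts to $\Hess w-WK$. That Hessian annihilates the gradient, and projecting $T\Sigma$ orthogonally to the gradient gives the metric $h+dw^2$. Taking the trace,
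\beq
\theta[-w]=p\,\vartheta\,.
\label{link}
\eeq

A {\sl barrier over} a compact domain $\Omega\subset\Sigma$ is a closed region $B\subset\Sigma\times\RR$ with smooth boundary, bounded above, which equals $\Omega\times(-\infty,z_0]$ below some height $z_0$ and satisfies
\beq
\theta\ge c_0|p|+\eta\quad\hbox{on }\partial B\,,\qquad \eta>0\,.
\label{barrier}
\eeq
We claim that {\it ages on $\Omega$ are then at most $3/\eta+\max_Bz-z_0$.}

Fix an event $q$ and put $u(x)=d(q,\iota(x))$. The function $u+z$ attains its maximum $m$ over $B$ at a boundary point $(x_1,z_1)$. Suppose $u(x_1)>0$. On a maximizing geodesic from $q$ to $\iota(x_1)$ take the point $q'$ at a proper time $s\in(0,u(x_1))$ before the end. Then $w=d(q,q')+d(q',\cdot)$ is smooth near $\iota(x_1)$, and there $w\le u$ on the slice, with equality at $x_1$. By (\ref{ray}) its expansion at $\iota(x_1)$ is at most $c_0\coth(c_0s/3)$, read as $3/s$ if $c_0=0$, and hence at most $c_0+3/s$. Locally $B$ lies in the region $z\le m-w$ and touches its boundary. Thus (\ref{link}) and (\ref{barrier}) give $\eta\le3/s$, and so $u(x_1)\le3/\eta$. For $x\in\Omega$ we conclude that $u(x)+z_0\le m\le3/\eta+\max_Bz$, as claimed.

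Since $\partial B$ is a cylinder outside a compact set, $B$ remains a barrier, with $\eta/2$, for all nearby data. It therefore suffices to find a barrier for $D$ over a domain that contains a core.

\subsection{A regularized equation and its limits}
\label{limits}

Let $\sigma$ be smooth, odd and non-decreasing, with $\sigma=1$ on $[1,\infty)$. For $0<\tau<1$ put $c_\tau(z)=c_0\,\sigma(\sqrt\tau z)$ and consider
\beq
\theta[f]=c_\tau(f)\,p+\tau f\,.
\label{reg}
\eeq
This equation is invariant under the time reversal $(K,f)\to(-K,-f)$. At the extrema of $f$ it gives $\tau|f|\le\max|\trK|$. Differentiating it along the gradient of $f$, at a maximum of $|df|$, gives $(c_\tau'p+\tau)|df|^2\le C|df|$, with $C$ depending on the Ricci tensor of $h$ and the first derivatives of $K$. Hence
\beq
\tau|f|+\tau|df|\le C\,.
\label{apriori}
\eeq
These bounds persist when $K$ and $c_0$ are multiplied by a number in $[0,1]$, and the linearization is invertible because $c_\tau'\ge0$. The continuity method of \cite{SY} therefore gives a smooth solution $f_\tau$.

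The graphs of the $f_\tau$ have uniformly bounded mean curvature. Such graphs are almost minimizing boundaries, and in a four-manifold these satisfy uniform local $C^{1,\alpha}$ estimates and subconverge with multiplicity one \cite[Appendix A]{Eichmair}. Schauder estimates for (\ref{reg}) then bound all higher derivatives. So if $\tau_k\to0$ and $\tau_kz_k$ is bounded, a subsequence of the regions $z\le f_{\tau_k}-z_k$ converges, smoothly on compact sets, to a region $A$. Its boundary $G$ is smooth, properly embedded and possibly empty, and satisfies
\beq
\theta=c\,p+U\,,\qquad U=\lim\tau_kz_k\,,\qquad c=\lim c_{\tau_k}(z_k)\in[-c_0,c_0]\,.
\label{lim}
\eeq
We call $A$ a {\sl limit}, and a {\sl marginal} one if $U=0$. By a diagonal argument, any sequence of limits with bounded $U$ subconverges to a limit.

Let $\nabla$, $\Delta$ and $R_G$ denote the gradient, Laplacian and scalar curvature of $G$. Let $Y$ be the tangential part of $K(\nu,\cdot)$, and $Q=\frac12R_G-\Lambda-\frac12|\chi|^2$. The variation of $\theta$ under a displacement $\varphi\nu$ is \cite{AMS,Galloway}
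\beq
\cL\varphi=-\Delta\varphi+2Y\cdot\nabla\varphi+\big(Q+\dv Y-|Y|^2+\theta\,\trK-\tfrac12\theta^2\big)\varphi\,.
\eeq
For $\varphi>0$ this reads
\beq
\cL\varphi/\varphi=Q+\dv Z-|Z|^2+\theta\,\trK-\tfrac12\theta^2\,,\qquad Z=Y-\nabla\log\varphi\,.
\label{Lform}
\eeq
The same formulas hold for surfaces in $\Sigma$. Translation along $-\partial_z=p\,\nu-\nabla z$ preserves $\theta$, so
\beq
\cL p=\nabla z\cdot\nabla\theta\,.
\label{jacobi}
\eeq

On a limit, $p\ge0$ and $\cL p=c\,\nabla z\cdot\nabla p$. By the strong maximum principle, each component of $G$ is either a graph, with $p>0$, or a vertical cylinder. The vertical translates of $A$ are nested, so in each direction they converge smoothly to a cylindrical limit with the same $c$ and $U$. Thus $G$ has finitely many ends, each asymptotic to a cylinder $N\times\RR$ over a closed surface with $\theta=U$. We call these surfaces the {\sl cross sections} of the limit.

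\subsection{Marginal limits}

\subsubsection{The cross sections}
\label{cross}

{\it A cross section $N$ of a marginal limit is a sphere, or else $\Lambda=0$ and it is a torus.}

On the graph of $f_\tau$, equation (\ref{jacobi}) reads
$$
\cL p-c_\tau\nabla z\cdot\nabla p=(c_\tau'+\tau/p)\,|\nabla z|^2\,p\,.
$$
The coefficient of $p$ on the right is non-negative, and it is bounded by (\ref{apriori}). Take graphs that converge to $N\times\RR$ and normalize $p$ at a point. Harnack's inequality and elliptic estimates yield a function $\psi>0$ on the cylinder with $-\psi_{zz}-c\,\psi_z+\cL_N\psi\ge0$ weakly.

The operator $\cL_N$ and its adjoint have a common real principal eigenvalue $\lambda$, with positive eigenfunctions \cite{AMS}. Integrating $e^{cz/2}\psi$ over $N$ against the adjoint eigenfunction gives a positive function $y(z)$ with $y''\le(\lambda+c^2/4)\,y$. No positive function on $\RR$ is strictly concave, so $\lambda\ge-c^2/4\ge-3\Lambda/4$. Now integrate (\ref{Lform}) for the eigenfunction of $\cL_N$, as in \cite{GS}:
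\beq
\tfrac12\int_NR_N\ \ge\ (\lambda+\Lambda)\,|N|\ \ge\ \tfrac14\Lambda\,|N|\,.
\eeq
The surface $N$ is orientable, so the Gauss--Bonnet theorem proves the claim. It also shows that $\lambda=0$ for a torus.

In that case a neighbourhood of $N$ is foliated by tori $N_s$ of constant expansion $\theta_s$, with $N_0=N$ and $s$ increasing along $\nu$ \cite{Galloway}. Following the same reference, we integrate (\ref{Lform}) for the lapse $\alpha>0$ of the foliation and find $(d\theta_s/ds)\int\alpha^{-1}\le\theta_s\int\trK$. Since $\theta_0=0$,
\beq
\theta_s\le0\qquad\hbox{for }0\le s\le\delta\,.
\label{collar}
\eeq

\subsubsection{More on the tori}
\label{tori}

{\it No end of a graph in a marginal limit is asymptotic to a torus.}

Suppose one is. Then $\Lambda=c=0$, and by time reversal we may take it to be a lower end. It is the graph of a function $f$ on a collar $0<s\le\delta$, with $\theta[f]=0$ and $f\to-\infty$ as $s\to0$. We use a comparison function of the kind found in \cite[Lemma 8.1]{MOT},
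$$
F=\max_{N_\delta}f-\mu\,(e^{-Cs}-e^{-C\delta})\,.
$$
If $e$ and $H_s$ are the unit normal and mean curvature of $N_s$, formula (\ref{jang}) gives
$$
\theta[F]=\theta_s-\Big(1-\frac{|dF|}{W}\Big)H_s+\frac1{W^2}\Big(K(e,e)+\frac{|dF|}{W}\Big(\frac{\Hess s\,(e,e)}{|ds|}-C|ds|\Big)\Big)\,.
$$
We have $0\le1-|dF|/W\le W^{-2}$. So where $|dF|\ge1$ we get $\theta[F]\le\theta_s+W^{-2}(C_1-C|ds|/2)$, with $C_1$ independent of $C$ and $\mu$. Fix $C$ large. By (\ref{collar}), $\theta[F]<0$ for all large $\mu$. Then $f-F$ has no interior maximum, and so $f\le F$. Letting $\mu\to\infty$ gives a contradiction.

\subsubsection{An identity of Schoen--Yau type}

Consider a graph with $\theta=cp$. We have $|\nabla z|^2=1-p^2$, $\Delta z=pH$ and $Y\cdot\nabla z=pK(\nu,\nu)$. Insert $\varphi=p$ in (\ref{Lform}) and use (\ref{jacobi}). Since $cp\,\trK-c\,Y\cdot\nabla z=c^2p^2-c\Delta z$, the result is
$$
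0=Q+\dv V-|V|^2-c\,V\cdot\nabla z+\tfrac12c^2p^2\,,\qquad V:=Y-\nabla\log p-c\nabla z\,.
$$
Write $|\chi|^2=|\hat\chi|^2+c^2p^2/3$, with $\hat\chi$ the trace-free part, and complete the square:
$$
R_G+2\,\dv V-\tfrac12|V|^2=2\big(\Lambda-\tfrac13c^2\big)+|\hat\chi|^2+\tfrac23\big|c\nabla z+\tfrac32V\big|^2\,.
$$
Multiplying by $\varphi^2$, for $\varphi$ of compact support, and integrating by parts, we obtain
\beq
\int 8|\nabla\varphi|^2+R_G\varphi^2=\int\tfrac12|4\nabla\varphi+\varphi V|^2+\Big(2\big(\Lambda-\tfrac13c^2\big)+|\hat\chi|^2+\tfrac23\big|c\nabla z+\tfrac32V\big|^2\Big)\varphi^2\,.
\label{id}
\eeq
Thus {\it the conformal Laplacian $\cY=-8\Delta+R_G$ is non-negative for $|c|\le c_0$.} This threshold is exactly the one that appears in (\ref{barrier}), and the proof depends on that agreement.

Suppose that $\cY$ has a positive square-integrable zero mode $\varphi$. Applying (\ref{id}) to cut-offs of $\varphi$ shows that every term on the right vanishes. Up to a constant factor in $\varphi$,
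\beq
c^2=3\Lambda\,,\qquad\hat\chi=0\,,\qquad\varphi=e^{cz/6}\,,\qquad\nabla\log p=Y-\tfrac13c\,\nabla z\,.
\label{equality}
\eeq

\subsubsection{The topology of the graphs}
\label{graphs}

{\it If a marginal limit has a closed component, then $D\in\cR$.} Such a component is the graph of a function $f$ on all of $\Sigma$. As $\Sigma$ admits no positive scalar curvature, $\cY$ has a positive zero mode and (\ref{equality}) holds. The metric $h_0=e^{2cf/3}(h+df^2)$ is then scalar flat, hence flat. The map $x\mapsto(t,x)=(-f(x),x)$ embeds $(\Sigma,h)$ isometrically in (\ref{exc}), with $\kappa=c/3$. There the Hessian of $-t$ is $\kappa(g+dt^2)$, so the second fundamental form $K'$ of the embedding obeys $\Hess f+WK'=\kappa(h+df^2)$. Since $\hat\chi=0$ and $\theta=cp$, the tensor $K$ obeys the same equation. Hence $K=K'$.

\vspace{3mm}

{\it If a graph in a marginal limit has ends, then truncating and capping them gives a manifold with no aspherical factor.} The ends are asymptotic to cylinders over spheres $N$. By (\ref{Lform}) and the Cauchy--Schwarz inequality,
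$$
\int_N2|\nabla\varphi|^2+R_N\varphi^2\ge2(\lambda+\Lambda)\int_N\varphi^2\ge0\,.
$$
Since also $\int_NR_N>0$, the operator $-8\Delta_N+R_N$ is strictly positive. So $\cY$ has a positive lower bound far out on the ends, and its essential spectrum is bounded away from zero.

If the bottom of its spectrum were zero, it would be an eigenvalue and (\ref{equality}) would hold. Square integrability of $e^{cz/6}$ would force $c\ne0$ and $cz\to-\infty$ on every end. Far out we would have
$$
-c\,\nabla z\cdot\nabla\log p=\tfrac13c^2(1-p^2)-cpK(\nu,\nu)>0\,,
$$
so $p$ would increase outwards, whereas it tends to zero. Hence $\cY$ has a positive lower bound on the whole graph.

Now truncate the ends at distance $L$ and glue two copies along the boundary. This changes the metric by an amount that tends to zero in $C^2$ as $L\to\infty$. Choose functions with $\zeta_1^2+\zeta_2^2+\zeta_3^2=1$ and $|\nabla\zeta_i|=O(1/L)$, supported respectively in the two copies and in the necks. The quadratic form of $\cY$ at $\varphi$ is the sum of its values at the $\zeta_i\varphi$, minus $8\int\sum|\nabla\zeta_i|^2\varphi^2$. It is therefore positive for large $L$, and the double admits positive scalar curvature. The capped graph is a connected summand of the double, so it has no aspherical factor.

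\subsection{Locating the core}

Let $D\notin\cR$, take $\tau_k\to0$, and write $f_k=f_{\tau_k}$. The graphs have uniformly bounded second fundamental form. So there is $\rho>0$ such that $|df_k(x)|\le1$ implies $|f_k-f_k(x)|\le1$ on the ball of radius $\rho$ about $x$. Two such balls are disjoint if the values at their centres differ by more than $2$. As $\Sigma$ has finite volume, the set
$$
\{0\}\cup\{f_k(x):|df_k(x)|\le1\}
$$
is covered by a bounded number of intervals of length $4$.

After passing to a subsequence, this set lies within a fixed distance $\ell$ of heights $z_k^1<\dots<z_k^m$ whose differences diverge, and each sequence $z_k^b$ defines a limit with boundary $G^b$. The constants satisfy $U^1\le\dots\le U^m$, and at least one is zero. For large $k$, the part of the graph of $f_k$ with $|z-z_k^b|\le\ell+1$ is diffeomorphic to the {\sl block} $G^b\cap\{|z|\le\ell+1\}$. Outside the blocks $f_k$ has no critical points, and neither has $z$ on $G^b$. Therefore $\Sigma$ is obtained by gluing the blocks in order, and their boundary components are copies of the cross sections. Let $\Sigma^+$ and $\Sigma^-$ be the unions of the blocks with $U^b>0$ and with $U^b<0$.

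{\it All cross sections of the marginal blocks are spheres.} By subsection \ref{tori}, a torus could cross a marginal block only as a cylinder. It would thus reach the top of the highest marginal block $b$. As $f_k$ has a maximum, there is then a next block, with $U^{b+1}>0$. For $0<\eta<U^{b+1}$ the heights $\eta/\tau_k$ lie between these two blocks, at a diverging distance from both. Take a limit at these heights and then its lower asymptotic cylinder $\Omega_\eta\times\RR$. On that limit $p\le1/\sqrt2$, so $\partial\Omega_\eta$ is diffeomorphic to the top of block $b$. It has $\theta=\eta$.

Use one subsequence for all $\eta=1/j$. The domains $\Omega_\eta$ then increase as $\eta\to0$, and their cylinders converge smoothly to a marginal limit. This limit has a toral cross section $N$, which is approached from the side $s\ge0$ by components of $\partial\Omega_\eta$. At a minimum of $s$ on such a component, (\ref{collar}) gives $\eta\le\theta_s\le0$. This contradiction proves the claim.

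Now cut $\Sigma$ along the boundary spheres of the marginal blocks. By additivity, one of the connected pieces is a core. By subsection \ref{graphs} it does not belong to a marginal block. So it is a component of $\Sigma^+$ or of $\Sigma^-$, and by time reversal we may assume the former.

It remains to build a barrier. Let $b$ now be the lowest block of $\Sigma^+$, and let $\Omega^+\times\RR$ be the lower asymptotic cylinder of its limit. The domain $\Omega^+$ is diffeomorphic to $\Sigma^+$, and its boundary, if any, has $\theta=U^b>0$. Take first $s$ and then $k$ large. In the band $|z-z_k^b+s|\le1$, the graph of $f_k$ is a normal graph over $\partial\Omega^+\times\RR$ of a function as small as we like in $C^2$. Cut this function off, and continue downwards by the cylinder. In and below the band, $\theta$ is close to $U^b$ and $p$ is close to zero. Above it, $z\ge U^b/(2\tau_k)\ge\tau_k^{-1/2}$, so (\ref{reg}) gives $\theta\ge c_0p+U^b/2$. This is a barrier over $\Omega^+$, and Theorem 2 is proved.

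\section{No return}

The idea that a closed universe cannot recur goes back to Tipler \cite{Tipler}, who assumed attractive gravity and a generic condition. The following statement needs neither, and it is uniform over all spacetimes.

\vspace{3mm}
\noindent{\bf Theorem 3.} {\it Suppose that $a(\Sigma)\ge1$ or $\Lambda<0$, and let $D\notin\cR$. For every $\cN$ there are a neighbourhood $\cU$ of $D$ and an integer $n_0$ with this property: among any $n_0$ slices of one spacetime with data in $\cU$, two are $\cN$-deformations of each other.}
\vspace{3mm}

Suppose not. Then for each $n$ there is a spacetime with slices $\iota_1,\dots,\iota_n$, no two of them so related, whose data tend uniformly to $D$ as $n\to\infty$. We write $\Psi_j$ for their normal exponential maps. All constants below are independent of $n$.

If $\Lambda\ge0$, choose the time orientation, $\Omega$ and $T$ as in Theorem 2. Let $\Omega'$ be the core obtained by removing a boundary collar from $\Omega$, and put $a=a(\Sigma)$. If $\Lambda<0$, put $\Omega'=\Omega=\Sigma$, $T=\pi\sqrt{3/|\Lambda|}$ and $a=1$.

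\subsection{Ordering the slices}

Draw an arrow $i\to j$, for $i\ne j$, if $\iota_j(\Omega')$ meets the causal future of $\iota_i(\Sigma)$. Suppose there is no arrow between $i$ and $j$. Then no integral curve of a timelike vector field meets both $\iota_i(\Omega')$ and $\iota_j(\Omega')$, for it would cross each of the two slices strictly before the other. Projection along the vector field maps every slice diffeomorphically onto a fixed one. Hence $a+1$ slices with no arrows among them would give $a+1$ disjoint copies of $\Omega'$ in $\Sigma$, which is impossible.

By Tur\'an's theorem there are at least $n(n/a-1)/2$ arrows. So some slice, say $\iota_1$, is the origin of at least $(n/a-1)/2$ of them.

\subsection{Many slabs share an event}

Decrease $\epsilon$ and choose $\rho>0$ so that the following holds for every $x\in\Omega'$ and all our slab metrics. The set $B_x=[\epsilon/2,\epsilon]\times\{y:{\rm dist}_h(x,y)\le\rho\}$ lies in the chronological future of $(0,x)$, and its causal past meets $t=0$ inside $\Omega$. It then has volume at least some $v_0>0$, and its events have age at most $T'=T+\epsilon$.

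For each arrow $1\to j$ choose $x_j\in\Omega'$ with $\iota_j(x_j)$ in the causal future of $\iota_1(\Sigma)$. Every event of $\Psi_j(B_{x_j})$ is reached from $\iota_1(\Sigma)$ by a maximizing normal geodesic of length at most $T'$. Let $P_j\subset[0,T']\times\Sigma$ be the corresponding set of parameters $(s,y)$ of $\Psi_1$. We measure it with $ds$ times the volume element of the first slice, whose total volume is at most a constant $V_0$. By (\ref{ray}), the expansion along these geodesics is at most $\max(\sup|\trK|,\sqrt{3|\Lambda|})$. So the Jacobian of $\Psi_1$ on $P_j$ is at most a constant $J_0$, and $P_j$ has measure at least $v_0/J_0$.

We must also control boosts. Let $\Gamma_j=dt_j/ds\ge1$ be the Lorentz factor of these geodesics relative to the time $t_j$ of the $j$th slab. A causal curve crosses each level of $t_j$ only once, so
$$
\int_{P_j}\Gamma_j\le\epsilon V_0\,.
$$
Hence $\Gamma_j\le\Gamma_0:=2\epsilon V_0J_0/v_0$ on a subset of $P_j$ of measure at least $v_0/(2J_0)$. All these subsets lie in a space of measure at most $T'V_0$. Therefore some point $(s,y)$ belongs to a number of them that tends to infinity with $n$.

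\subsection{Two slabs nearly coincide}

At the event $\Psi_1(s,y)$ choose an orthonormal frame whose timelike vector is the velocity of the geodesic, and pull it back by each of the $\Psi_j$ just found. Since $\Gamma_j\le\Gamma_0$, the resulting frames lie in a fixed compact subset of the frame bundle of $[0,\epsilon]\times\Sigma$. So there are $j\ne l$, depending on $n$, whose frames converge to the same limit along a subsequence.

The map $\phi=\Psi_l^{-1}\circ\Psi_j$ is an isometry between two metrics that both converge to the slab metric of $D$, and at one point its 1-jet tends to that of the identity. Isometries commute with exponential maps. Hence $\phi$ is defined on a ball about that point and converges smoothly to the identity there. The radius can be chosen uniformly for centres in $[-\epsilon,\epsilon]\times\Sigma$, so finitely many repetitions cover this set. The same applies to $\phi^{-1}$. For large $n$, then, $\iota_j$ and $\iota_l$ are $\cN$-deformations of each other. This contradiction proves Theorem 3.

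\section{Constructing observables}

\subsection{Limits of gauge orbits}
\label{closed}

{\it If $D\notin\cR$ lies in the closure of an orbit, it lies in that orbit.} Let $\iota_j$ be slices of one spacetime with data tending to $D$. Choose $\cN$ so small in $C^1$ that its elements and their $C^1$ limits are embeddings in the slab, uniformly spacelike for all slab metrics near that of $D$. By Theorem 3 and Ramsey's theorem we may pass to a subsequence with $\iota_j=\Psi_1\circ e_j$ and $e_j\in\cN$. The Gauss formula expresses the second derivatives of $e_j$ through its first derivatives and the data $D_{\iota_j}$. So the $e_j$ are bounded in every $C^k$, and a subsequence converges to a slice with data $D$.

\vspace{3mm}

{\it The set $\cR$ is closed, and so is each orbit in it.} The first claim follows from Theorem 2, because every event of (\ref{exc}) has infinite age and an infinite future.

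For the second, let $\iota_j=(t_j,\pi_j)$ be slices of (\ref{exc}) with convergent data. The vector field $\xi=e^{\kappa t}\partial_t$ has covariant derivative $\kappa e^{\kappa t}$ times the identity. On a slice with unit normal $n$, put $w=-g(\xi,n)=e^{\kappa t}W$, where $W^2=1+|dt|_h^2$. Then $dw=-K(\xi^\top,\cdot)$ and $|\xi^\top|\le w$, so $\log w$ has bounded oscillation. At the extrema of $t_j$ we have $W=1$. Hence the oscillation of $\kappa t_j$ is bounded, and then so is $W$.

Comparing volumes in $h_j+dt_j^2=e^{2\kappa t_j}\pi_j^*h_0$ bounds $\kappa t_j$ itself. If $\kappa=0$ we translate each slice so that $\min t_j=0$. The slices are now bounded in $C^1$ and uniformly spacelike, and the diffeomorphisms $\pi_j$ are uniformly bi-Lipschitz. As before, a subsequence converges to a slice that carries the limiting data.

\subsection{A complete family and a global gauge fixing}

Choose a metric ${\rm dist}\le1$ for the topology of $\cC$ and a dense sequence of reference data $D_n$. Define
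\beq
\cO_n(D)=\inf\{\,{\rm dist}(D',D_n)\,:\,D'\sim D\,\}\,.
\eeq
This observable records how closely the universe ever resembles the $n$th reference geometry. It is upper semicontinuous by Cauchy stability.

Suppose $\cO_n(D)=\cO_n(E)$ for all $n$. The distance functions to the two orbits agree on a dense set, so the orbits have the same closure. If one of $D$ and $E$ is outside $\cR$, the first result of subsection \ref{closed} gives $D\sim E$. If both are in $\cR$, the second does. This proves part (i) of Theorem 1.

An equivalence relation on a Polish space has a Borel selector if its classes are closed and the saturation of every open set is Borel \cite[Theorem 12.16]{Kechris}. By Cauchy stability, saturations of open sets are open. By subsection \ref{closed}, the sets $\cR$ and $\cC\setminus\cR$ are Polish and the orbits are closed in each. The two selectors together form the map $S$ of part (ii). Every Borel function of the fields, evaluated on $S(D)$, is thus an observable on the whole constraint surface.

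\subsection{Summing over the copies}

Let $r$ be a local gauge fixing at $D\notin\cR$, with its neighbourhood $\cN$. Take $n_0$ and an open $\cU\subset\cU_0$ from Theorem 3. Slices with different values of $r$ are not $\cN$-deformations of each other. Hence $\cG(E)$ has fewer than $n_0$ elements for every $E$, and the sums (\ref{sum}) are finite.

If $E_n\to E$, then by Cauchy stability and the continuity of $r$, every element of $\cG(E)$ is a limit of elements of $\cG(E_n)$. So the number of copies is lower semicontinuous. Being a bounded integer, it attains a maximum on any non-empty open set, and it is constant near a point where it does so. It is therefore locally constant on an open dense set, which is gauge invariant by Cauchy stability. On that set no new copies appear, so every $\cO_F$ is continuous there.

Finally, if the orbit of $E$ meets $\cU$ and $E'\not\sim E$, then $\cG(E)$ is non-empty and disjoint from $\cG(E')$. A function $F$ equal to one on the first set and zero on the second distinguishes the two orbits. This completes the proof of Theorem 1.

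\section{An example: observables on the three-torus}

Take $\Sigma=\RR^3/\mathbb{Z}^3$ and $\Lambda=0$, and consider the flat Kasner universes
$$
g_n=-dt^2+(t/n)^2dx_1^2+dx_2^2+dx_3^2\,,\qquad t>0\,.
$$
For any $L>0$, the slice $t=nL$ carries the data
$$
h=L^2dx_1^2+dx_2^2+dx_3^2\,,\qquad K=(L/n)\,dx_1^2\,.
$$
As $n\to\infty$ these converge to the data of the static torus of volume $L$. One sequence of orbits thus approaches a continuum of inequivalent solutions, and a continuous observable takes the same value on all of them. So no family of continuous observables is complete, and continuity cannot be demanded in parts (i) and (ii) of Theorem 1. A similar failure of the Hausdorff property is known in $2+1$ dimensions \cite{LM}.

The time translates of a slice of the static torus show that Theorem 3 needs the hypothesis $D\notin\cR$. It also needs a hypothesis on the topology when $\Lambda>0$. The boosts of a totally geodesic three-sphere in de Sitter spacetime all carry the same data, and they leave every compact set.

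\section{Conclusion: a global construction}

For vacuum gravity on a closed orientable manifold with an aspherical factor, the principle of \cite{PSS} that observables come from fixing the gauge holds on the entire constraint surface, whatever the value of $\Lambda$. Outside the solutions (\ref{exc}), some core has a finite age or a finite future. Topology prevents its copies on different slices from avoiding one another, and a volume bound then limits their number. For $\Lambda<0$ the age bound is automatic and the topology is arbitrary.

The result has two limits. We have not treated manifolds of positive scalar curvature when $\Lambda\ge0$. We have also made no claim about Poisson brackets: the complete family is only semicontinuous, and the example shows that in general no continuous one exists.

\end{document}
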